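\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}[1]{[\![#1]\!]}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Linear growth of entanglement]{Linear growth of entanglement and absolutely continuous spectrum in XY spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the entanglement entropy of an XX chain or a transverse field Ising chain with arbitrary bounded coefficients grows linearly in time. For the N\'eel state, and for every spin configuration with a positive density of domain walls, this happens if and only if the associated Jacobi matrix has absolutely continuous spectrum of multiplicity two. For XX chains we also compute several growth rates exactly. In particular, the largest rate at which an almost periodic XX chain can produce entanglement is $(\log 2)/\pi$ times the measure of the essential support of its absolutely continuous spectrum. For ergodic anisotropic XY chains, we express the growth rate through the asymptotic velocity and prove the spectral criterion for random configurations.
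\end{abstract}
\maketitle

\section{Introduction}
\subsection{Types of entanglement growth}
Let $\{a_n\}$, $\{b_n\}$, $\{\gamma_n\}$, $n\in\Z$, be bounded real sequences. The XY chain on $\Lambda_L=\{-L+1,\dots,L\}$ is the operator
\begin{equation}\label{H}
H_L=\sum_{n=-L+1}^{L-1}\bigl(a_n\sigma_n^+\sigma_{n+1}^-+\gamma_n\sigma_n^+\sigma_{n+1}^++\mathrm{h.c.}\bigr)+\sum_{n=-L+1}^{L}b_n\sigma_n^+\sigma_n^-
\end{equation}
on $(\C^2)^{\otimes\Lambda_L}$, where $\sigma_n^\pm$ raise and lower the $n$th spin. We call it an \emph{XX chain} if $\gamma_n=0$ and $a_n>0$, and an \emph{Ising chain} if $\gamma_n=a_n>0$ and $b_n>0$.

For a unit vector $\psi$, let $S(\psi)$ be the von Neumann entropy of its reduced state on the sites $n\ge1$. A configuration $\eta\in\{0,1\}^\Z$ defines a product vector $e_\eta$, whose $n$th spin is up if $\eta_n=1$ and down otherwise. The standard example is the \emph{N\'eel state} $\eta_n=(1+(-1)^n)/2$. We study
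\begin{equation}\label{Sdef}
S_\eta(t)=\lim_{L\to\infty}S(e^{-itH_L}e_\eta),\qquad
\mathcal E(t)=\limsup_{L\to\infty}\,\max_{\|\psi\|=1}\bigl(S(e^{-itH_L}\psi)-S(\psi)\bigr).
\end{equation}
The first limit exists by Lemma \ref{cone}. The second quantity, the \emph{entangling capacity}, involves all initial states, quasi-free or not. Locality gives $S_\eta(t)\le\mathcal E(t)\le Ct$ \cite{BHV}. We say that $\eta$ has \emph{linear growth of entanglement} if
\begin{equation}\label{lin}
\liminf_{t\to+\infty}\frac{S_\eta(t)}t>0.
\end{equation}
This is a statement about all large times, with no averaging. At the other extreme is the \emph{dynamical area law} $\sup_tS_\eta(t)<\infty$. The distinction has practical consequences, since \eqref{lin} rules out an efficient approximation of the evolving state by matrix product states \cite{SWVC}.

\subsection{Inhomogeneous chains}
The quasiparticle picture of Calabrese and Cardy \cite{CC} predicts \eqref{lin} for homogeneous chains. For constant coefficients, a linear lower bound was proved in \cite{SWVC} for an Ising quench, and the slope was computed by Fagotti and Calabrese \cite{FC}. Both arguments use translation invariance. For disordered chains, Abdul-Rahman, Nachtergaele, Sims and Stolz \cite{ANSS} proved the dynamical area law under eigencorrelator localization of the one-particle operator.

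Between these two cases, the evidence on \eqref{lin} is numerical or heuristic. Linear growth is observed in the extended phases of quasiperiodic XX and Ising chains, and slower growth in the critical and localized phases \cite{RDRI,Div,RB}. For a single defect in a homogeneous chain, formulas for the slope were proposed in \cite{EP,CE}. We know of no proof of \eqref{lin} for an aperiodic ergodic chain.

Much more is known about the one-particle operator. Ballistic transport was established for periodic and quasiperiodic operators in \cite{DLY,Kach,GK}, and \cite{DLY,Kach} apply it to Lieb--Robinson velocities of XY chains. Chen and Li \cite{CL} recently showed that absolutely continuous states of any Jacobi matrix move ballistically. Absolutely continuous spectrum has also been related to steady currents \cite{JLP,BJLP}. These results do not decide \eqref{lin}. For example, a single domain wall in the homogeneous XX chain melts ballistically and carries a steady current, but its entropy is $o(t)$.

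\subsection{Outline of the approach}
Our main result, Theorem \ref{main}, is a necessary and sufficient spectral condition for \eqref{lin}, valid for all XX and Ising chains. Theorem \ref{rates} gives exact rates, and Theorem \ref{erg} treats ergodic XY chains.

The upper bounds and exact rates come from the block of the one-particle evolution that maps the left half-line to the right one. In Section 3 we find the limiting distribution of its singular values. On a set of energies where the spectral density is bounded, this is a Szeg\H{o}-type problem. We exhaust the absolutely continuous spectrum by such sets, a device used for ballistic transport in \cite{GK}. We then show that the remaining energies, including the singular spectrum, contribute arbitrarily little.

For the lower bound, we compare $\eta$ with an auxiliary state, the single domain wall. The entropy $S_\eta(t)$ dominates the sum of the squared currents of the auxiliary state over the bonds where $\eta$ changes its value. In Section 4 we show that, at each large time, these currents are close to the Landauer current on most bonds of $[-\eps t,\eps t]$. Here we use an estimate from \cite{CL}. The exact rates are derived in Section 5, and ergodic chains are considered in Section 6.

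\section{Preliminaries and statements of the results}
\subsection{The one-particle operator}
We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The projections onto the sites $n\ge1$, $n\le0$, $n>k$ and $|n|\le r$ are denoted by $P_+$, $P_-$, $P_{>k}$ and $\chi_r$. Let $h(x)=-x\log x-(1-x)\log(1-x)$. Define
\[
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad(\Delta u)_n=\gamma_nu_{n+1}-\gamma_{n-1}u_{n-1},
\]
and, on $\ell^2(\Z;\C^2)$,
\[
M=\begin{pmatrix}J&\Delta\\-\Delta&-J\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}\diag(\eta_n)&0\\0&\diag(1-\eta_n)\end{pmatrix},\qquad U(t)=e^{-itM}.
\]
Since $M$ is real and symmetric, $U(t)^*=\overline{U(t)}$. The Jordan--Wigner transformation turns \eqref{H} into a free fermion Hamiltonian with one-particle operator $M|_{\Lambda_L}$, and $e_\eta$ into a quasi-free state with correlation matrix $\Gamma|_{\Lambda_L}$. The standard formula for the entropy of a quasi-free state (see \cite{ANSS}) and Lemma \ref{cone} give
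\begin{equation}\label{Sformula}
S_\eta(t)=\tfrac12\Tr h\bigl(P_+U(t)\Gamma U(t)^*P_+\bigr).
\end{equation}

In two cases, $M$ reduces to a scalar \emph{associated Jacobi matrix}.
\begin{enumerate}
\item For an XX chain, $M=J\oplus(-J)$, and the two summands contribute equally. Thus \eqref{Sformula} holds without the factor $\frac12$, with $U(t)=e^{-itJ}$ and $\Gamma=\diag(\eta_n)$.
\item For an Ising chain, take the vectors $(1,1)/\sqrt2$ and $(1,-1)/\sqrt2$ at the site $n$ as new basis vectors $\delta_{2n-1}$ and $\delta_{2n}$. Then $M$ becomes the Jacobi matrix with zero diagonal and off-diagonal entries $\tilde a_{2n-1}=b_n$, $\tilde a_{2n}=2a_n$. The projection $\Gamma$ becomes a direct sum of blocks $\frac12\left(\begin{smallmatrix}1&\pm1\\\pm1&1\end{smallmatrix}\right)$ on the pairs $\{2n-1,2n\}$.
\end{enumerate}

Let $s_1(t)\ge s_2(t)\ge\dots$ and $z_1(t)\ge z_2(t)\ge\dots$ be the singular values of
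\[
B(t)=P_+U(t)P_-\quad\text{and}\quad Z(t)=P_+U(t)\Gamma U(t)^*P_-,
\]
respectively. Since $\Gamma$ is a projection, $\Gamma_+=P_+U\Gamma U^*P_+$ satisfies $\Gamma_+-\Gamma_+^2=ZZ^*$. Hence
\begin{equation}\label{phi}
\Tr h(\Gamma_+)=\sum_k\varphi(z_k),\qquad\varphi(z)=h\Bigl(\frac{1+\sqrt{1-4z^2}}2\Bigr).
\end{equation}
We have $2z^2\le\varphi(z)\le Cz$ on $[0,\frac12]$, and $z_{2k-1}\le2s_k$ by Lemma \ref{cone}. Therefore, in each of the above representations,
\begin{equation}\label{twosided}
\|Z(t)\|_2^2\le S_\eta(t)\le C\|B(t)\|_1,
\end{equation}
with an absolute constant $C$.

\subsection{The transmission coefficient}
Let $J$ be a bounded Jacobi matrix with $a_n>0$, and let $J_\pm$ be its restrictions to the two half-lines. Put $m_-(z)=\langle\delta_0,(J_--z)^{-1}\delta_0\rangle$ and $m_+(z)=\langle\delta_1,(J_+-z)^{-1}\delta_1\rangle$. Define
\[
\Sigma_\pm=\{E\colon\im m_\pm(E+i0)>0\},\qquad\Sigma_\ac=\Sigma_+\cup\Sigma_-,\qquad\Sigma_2=\Sigma_+\cap\Sigma_-.
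\]
Then $\Sigma_\ac$ is the essential support of the absolutely continuous spectrum of $J$, and $\Sigma_2$ is the part on which the multiplicity is two. For $\im z>0$, let
\begin{equation}\label{T}
T(z)=\frac{4a_0^2\,\im m_-\,\im m_+}{|1-a_0^2m_-m_+|^2}=1-\left|\frac{1-a_0^2m_-\overline{m_+}}{1-a_0^2m_-m_+}\right|^2.
\end{equation}
The \emph{transmission coefficient} $T(E)=T(E+i0)\in[0,1]$ exists almost everywhere, and $\{T>0\}=\Sigma_2$ up to a null set. We call $J$ \emph{reflectionless} if $T=1$ almost everywhere on $\Sigma_2$; compare \cite{JLP}.

\subsection{The asymptotic velocity}
Suppose that $(a_n,b_n,\gamma_n,\eta_n)_{n\in\Z}$ is a bounded stationary ergodic process. A uniformly bounded random operator $V$ on $\ell^2(\Z;\C^2)$ is \emph{covariant} if shifting the process translates $V$. Covariant operators carry the faithful trace $\tau(V)=\mathbb E\tr V_{00}$ and the norm $|V|_\tau=\tau(V^*V)^{1/2}$. Let $X$ be the position operator and $A=i[M,X]$. As in \cite{DLY,Kach,GK}, consider
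\begin{equation}\label{At}
A_t=\frac1t\int_0^tU(s)^*AU(s)\,ds=\frac{U(t)^*XU(t)-X}t.
\end{equation}
By von Neumann's ergodic theorem, $A_t$ has a limit $Q$ in the norm $|\cdot|_\tau$, which is the same for $t\to+\infty$ and $t\to-\infty$. Along a subsequence, the convergence is almost surely strong. Thus $Q$ is covariant and self-adjoint, commutes with $U(t)$, and satisfies $\|Q\|\le\|A\|\le2\|M\|$. It depends only on the coefficients of the chain. Since $\overline{A_t}=-A_{-t}$, we have $\overline Q=-Q$. Put $\Pi_\zeta=\one_{(\zeta,\infty)}(Q)$.

\subsection{Statements of the results}
We say that $\eta$ has a \emph{positive density of domain walls} if
\[
\liminf_{L\to\infty}\frac1{2L}\#\{-L\le n<L\colon\eta_n\ne\eta_{n+1}\}>0.
\]

\begin{theorem}\label{main}
Consider an XX chain or an Ising chain with arbitrary bounded coefficients, and let $\Sigma_2$ be defined by its associated Jacobi matrix.
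\begin{enumerate}
\item If $|\Sigma_2|=0$, then $\sup_\eta S_\eta(t)=o(t)$.
\item If $|\Sigma_2|>0$, then \eqref{lin} holds for every $\eta$ with a positive density of domain walls. For an Ising chain, it holds for every $\eta$.
\end{enumerate}
In particular, the N\'eel state has linear growth of entanglement if and only if $|\Sigma_2|>0$.
\end{theorem}

For XX chains, the condition on $\eta$ cannot be dropped, as the first claim of the next theorem shows.

\begin{theorem}\label{rates}
The following holds for every XX chain.
\begin{enumerate}
\item For the single domain wall $\eta=\one_{\{n\le0\}}$,
\[
\lim_{t\to+\infty}\frac{S_\eta(t)}t=\frac1{2\pi}\int_\R h(T(E))\,dE.
\]
\item If $b_n\equiv0$, then, for the N\'eel state,
\[
\lim_{t\to+\infty}\frac{S_\eta(t)}t=\frac1\pi\int_\R h\Bigl(\frac{1+\sqrt{1-T(E)}}2\Bigr)\,dE.
\]
\item The entangling capacity satisfies
\[
\limsup_{t\to+\infty}\frac{\mathcal E(t)}t\le\frac{\log2}\pi|\Sigma_2|.
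\]
If $J$ is reflectionless, then the limit exists and equality holds.
\end{enumerate}
\end{theorem}

For one defect in a homogeneous chain, (1) is the formula of Eisler and Peschel \cite[(26)]{EP}. They derived it for a defect with constant $T$ and proposed it on semiclassical grounds for other defects. In the same setting, (2) is the N\'eel case of the quasiparticle ansatz of Capizzi and Eisler \cite{CE}.

\begin{theorem}\label{erg}
Let $(a_n,b_n,\gamma_n,\eta_n)$ be a bounded stationary ergodic process. Then, almost surely,
\begin{equation}\label{slope}
\lim_{t\to+\infty}\frac{S_\eta(t)}t=\frac12\int_\R\tau\bigl(h(\Pi_\zeta\Gamma\Pi_\zeta)\bigr)\,d\zeta.
\end{equation}
Suppose in addition that the $\eta_n$ are i.i.d., non-constant, and independent of the coefficients. Then \eqref{slope} is positive if and only if $M$ almost surely has non-empty absolutely continuous spectrum.
\end{theorem}

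Formula \eqref{slope} is an ergodic counterpart of the quasiparticle formulas proposed in \cite{BTC,BC} for periodic systems. We make no claim about anisotropic chains that are neither ergodic nor of Ising type.

\subsection{Applications of Theorems \ref{main}--\ref{erg}}
\begin{enumerate}
\item Suppose that $\inf a_n>0$ and that $J$ is an entrywise limit of its own translates, both at $+\infty$ and at $-\infty$. This holds for almost periodic coefficients, for elements of minimal subshifts, and for almost every realization of an ergodic process. Remling's theorem \cite{Rem} states that every limit of translates at $\pm\infty$ satisfies $a_0^2m_-\overline{m_+}=1$ almost everywhere on the set $\Sigma_\pm$ of the original matrix. Hence $J$ is reflectionless, and $\Sigma_2=\Sigma_\ac$ up to a null set. For the XX chain we obtain
\[
\lim_{t\to+\infty}\frac{\mathcal E(t)}t=\frac{\log2}\pi|\Sigma_\ac|.
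\]
In zero field, the N\'eel state attains this rate.

\item Consider the Aubry--Andr\'e chain: $a_n=1$, $\gamma_n=0$, $b_n=2\lambda\cos2\pi(\theta+n\alpha)$, with any irrational $\alpha$ and any $\theta$. Up to a null set, $\Sigma_\ac$ is the part of the spectrum on which the Lyapunov exponent vanishes \cite{Sim,LS}. On the spectrum, this exponent equals $\max(0,\log|\lambda|)$ \cite{BJ}. The spectrum has measure $4|1-|\lambda||$ \cite{JK,AK}. Therefore
\[
\lim_{t\to+\infty}\frac{\mathcal E(t)}t=\frac{4\log2}\pi\max(1-|\lambda|,0),
\]
and the N\'eel state has linear growth of entanglement exactly when $|\lambda|<1$. This proves, for all irrational frequencies and all phases, the threshold for linear growth observed in \cite{RDRI,RB}. By Theorem \ref{erg}, the ratio $S_\eta(t)/t$ for the N\'eel state converges for almost every $\theta$.
\end{enumerate}

\section{On transmission through a bond}
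The operator $R(t)=U(t)P_-U(t)^*$ describes the evolution of a filled left half-line. With $j=i[M,P_+]$, we have
\begin{equation}\label{D}
D(t):=R(t)-P_-=\int_0^tU(s)jU(s)^*\,ds.
\end{equation}
Thus $\|D\|\le1$, $\|D\|_1\le Ct$, and $\|D\|_2^2\le Ct$. Note also that $B=P_+DU$.

Let $\Xi$ be the inclusion of the subspace of vectors supported on the sites $0$ and $1$. Then $j=\Xi\hat\jmath\,\Xi^*$ for a Hermitian matrix $\hat\jmath$. Put
\[
G(z)=\Xi^*(M-z)^{-1}\Xi,\qquad\Omega(K)=\Xi^*\one_K(M)\Xi,\qquad\mathcal T(z)=2\tr\bigl(\hat\jmath\,\im G(z)\bigr)^2.
\]
The absolutely continuous part of $\Omega$ has density $\rho(E)=\pi^{-1}\im G(E+i0)$. We call a bounded Borel set $K$ \emph{regular} if $\Omega|_K$ is absolutely continuous with bounded density. An increasing sequence of regular sets exhausts $\R$ up to a null set. Write $D_K=\one_K(M)D\one_K(M)$. All these definitions, and the next lemma, also apply with a Jacobi matrix in place of $M$.

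\begin{lemma}\label{exhaust}
The function $\mathcal T(E+i0)$ is integrable, and for every regular set $K$,
\[
\limsup_{t\to+\infty}\frac1t\|D(t)-D_K(t)\|_2^2\le\frac2\pi\int_{\R\setminus K}\mathcal T(E+i0)\,dE.
\]
\end{lemma}
\begin{proof}
Let $z=E+i\eps$ with $0<\eps\le1$, and let $r=(M-z)^{-1}$. Then $\mathcal T(z)=2\|\eps\,rjr^*\|_2^2$. The identity
\[
r[M,P_+]r^*=P_+r^*-rP_++2i\eps\,rP_+r^*
\]
shows that $\eps\,rjr^*$ has norm at most $4$. Its rank is also at most $4$. Hence $\mathcal T$ is uniformly bounded. It is $O(E^{-4})$ for large $|E|$, so $\mathcal T(E+i\eps)$ has an integrable majorant independent of $\eps$.

Left and right multiplication by $M$ are commuting self-adjoint operators on the Hilbert--Schmidt class. Let $\nu$ be their joint spectral measure for the vector $j$. It is a positive measure on $\R^2$, and $\nu(K_1\times K_2)=\tr(\hat\jmath\,\Omega(K_1)\hat\jmath\,\Omega(K_2))$. Put $p_\eps(\omega)=2\pi\eps/(\omega^2+4\eps^2)$. Since
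\[
\Bigl|\int_0^te^{-is\omega}\,ds\Bigr|^2\le\min(t^2,4\omega^{-2})\le\frac{4t}\pi p_{1/t}(\omega),
\]
formula \eqref{D} gives
\begin{equation}\label{fejer}
\|D-D_K\|_2^2\le\frac{4t}\pi\int_{\R^2\setminus K^2}p_{1/t}(x-y)\,d\nu(x,y).
\end{equation}
By the convolution formula for Poisson kernels and dominated convergence,
\[
\int_{\R^2}p_\eps(x-y)\,d\nu=\frac12\int_\R\mathcal T(E+i\eps)\,dE\longrightarrow\frac12\int_\R\mathcal T(E+i0)\,dE,\qquad\eps\to0.
\]
The integral over $K^2$ is given by the same formula, with $\im G(E+i\eps)$ replaced by the Poisson integral of $\pi\rho\one_K$. This Poisson integral converges in $L^2(\R)$. Hence the integral over $K^2$ tends to $\frac12\int_K\mathcal T(E+i0)\,dE$. Subtract the two limits and use \eqref{fejer}.
\end{proof}

From here to the end of Section 5, $U(t)=e^{-itJ}$, where $J$ is a bounded Jacobi matrix with $a_n>0$. In this case,
\[
\hat\jmath=\begin{pmatrix}0&ia_0\\-ia_0&0\end{pmatrix},\qquad G^{-1}=\begin{pmatrix}1/m_-&a_0\\a_0&1/m_+\end{pmatrix}.
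\]
Taking determinants in $\im G=-G^*(\im G^{-1})G$ gives $4a_0^2\det\im G=T$. Since $\im G$ is real and symmetric, $\hat\jmath\,\im G$ has zero trace. Thus $2\hat\jmath\,\im G$ has eigenvalues $\pm\sqrt T$, and $\mathcal T=T$. Moreover,
\begin{equation}\label{Dsq}
D^2=P_+RP_++P_-(1-R)P_-=BB^*+B^{\mathsf T}(B^{\mathsf T})^*,
\end{equation}
because $P_-UP_+=B^{\mathsf T}$. The two terms act on orthogonal subspaces. Hence the singular values of $D$ are the $s_k$, each taken twice.

\begin{theorem}\label{szego}
Let $F\in C[0,1]$ satisfy $|F(s)|\le C\sqrt s$. Then
\[
\lim_{t\to+\infty}\frac1t\sum_kF(s_k(t))=\frac1{2\pi}\int_\R F\bigl(\sqrt{T(E)}\bigr)\,dE.
\]
\end{theorem}
\begin{proof}
We start with the classical moment argument for Wiener--Hopf operators \cite{KMS}. Let $K$ be regular and let $m\ge2$ be even. Let $V$ be the operator of convolution on $L^2(\R;\C^2)$ with the kernel
\[
\mathsf k(s)=\hat\jmath\,\Xi^*\one_K(J)e^{isJ}\Xi=\int_Ke^{isE}\hat\jmath\rho(E)\,dE.
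\]
Its symbol $2\pi\hat\jmath\rho\one_K$ is bounded, and $\mathsf k\in L^2$. Let $p$ be the multiplication by $\one_{[0,t]}$. By \eqref{D} and cyclicity of the trace, $\Tr D_K^m=\Tr(pVp)^m$. We have $\|Vp\|_2^2=O(t)$ and
\[
\|pV(1-p)\|_2^2=\int_\R\min(|s|,t)\,\|\mathsf k(s)\|_2^2\,ds=o(t).
\]
Therefore
\[
pV^mp-(pVp)^m=\sum_{l=1}^{m-1}(pVp)^{l-1}\,pV(1-p)\,V^{m-l}p
\]
has trace norm $o(t)$. It follows that
\[
\Tr D_K^m=\frac t{2\pi}\int_K\tr(2\pi\hat\jmath\rho)^m\,dE+o(t)=\frac t\pi\int_KT^{m/2}\,dE+o(t).
\]
Next, $|\Tr D^m-\Tr D_K^m|\le m\|D\|_2\|D-D_K\|_2$. Let $K$ exhaust $\R$, and use Lemma \ref{exhaust} and \eqref{Dsq}. This proves the theorem for $F(s)=s^m$.

For a general $F$, choose an even polynomial $q$ with $q(0)=0$ and $|F-q|\le\delta$ on $[0,1]$. By Lemma \ref{cone}, $\sum_k|F(s_k)-q(s_k)|\le2v\delta t+O(1)$. The corresponding integrals differ by at most $2\|J\|\delta$, since $T=0$ outside the spectrum. Let $\delta\to0$.
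\end{proof}

Let $P_\ac$ be the projection onto the absolutely continuous subspace of $J$.

\begin{cor}\label{acpart}
We have $\|D(t)-P_\ac D(t)P_\ac\|_1=o(t)$.
\end{cor}
\begin{proof}
Put $D'=D-P_\ac DP_\ac$. The map $V\mapsto P_\ac VP_\ac$ is an orthogonal projection of the Hilbert--Schmidt class, and it fixes $D_K$ for regular $K$. Hence $\|D'\|_2\le\|D-D_K\|_2$, and Lemma \ref{exhaust} gives $\|D'\|_2^2=o(t)$. The singular value of $D'$ with number $4k-3$ is at most $2s_k$. By Lemma \ref{cone} and the Cauchy--Schwarz inequality, $\|D'\|_1\le C\sqrt t\,\|D'\|_2+O(1)$.
\end{proof}

\section{From absolutely continuous spectrum to linear growth}
The first claim of the following lemma is classical \cite{DS}. The second is due to Chen and Li \cite{CL}, and we reproduce their argument.

\begin{lemma}\label{escape}
Let $f=P_\ac f$. Then $\|P_+U(t)f\|$ has a limit as $t\to+\infty$. Moreover, $\|\chi_LU(t)f\|\to0$ whenever $t\to+\infty$ and $L/t\to0$.
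\end{lemma}
\begin{proof}
The operator $J-J_-\oplus J_+$ has rank two. By the Kato--Rosenblum theorem \cite[Theorem XI.8]{RS}, there are absolutely continuous vectors $f_\pm$ of $J_\pm$ such that
\[
\|U(t)f-e^{-itJ_-}f_-\oplus e^{-itJ_+}f_+\|\to0.
\]
This proves the first claim and reduces the second one to a half-line.

Let $\mu=w\,dE+\mu_{\mathrm s}$ be the spectral measure of the endpoint of the half-line. In $L^2(\mu)$, vectors in the range of $\chi_L$ are polynomials of degree at most $L$. By density, we may assume that $f_\pm$ is represented by a bounded function $f$ that vanishes $\mu_{\mathrm s}$-almost everywhere. It suffices to show that $\int e^{-itE}pfw\,dE\to0$, uniformly over real polynomials $p$ with $\deg p\le L$ and $\int p^2\,d\mu\le1$.

Fix $\beta>0$ and put $p_\beta=\max(-\beta,\min(p,\beta))$. Since $|p-p_\beta|\le p^2/\beta$, replacing $p$ by $p_\beta$ changes the integral by at most $\|f\|_\infty/\beta$. Next, replace $fw$ by a function $u\in C_c^1(\R)$ with $\|fw-u\|_{L^1}\le\beta^{-2}$. This changes the integral by at most $1/\beta$. The polynomial $p$ has at most $L$ intervals of monotonicity, so the total variation of $p_\beta$ is at most $2\beta L$. Integration by parts gives
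\[
\Bigl|\int e^{-itE}p_\beta u\,dE\Bigr|\le\frac{2\beta L\|u\|_\infty+\beta\|u'\|_{L^1}}t\to0.
\]
Finally, let $\beta\to\infty$.
\end{proof}

The current through the bond $(n,n+1)$ in the state $R(t)$ is
\begin{equation}\label{In}
I_n(t):=\frac d{dt}\Tr\bigl(P_{>n}R(t)\bigr)=\Tr\bigl(P_{>n}U(t)jU(t)^*\bigr)=2a_n\im R(t)_{n,n+1}.
\end{equation}
Here $P_{>n}R$ is trace class by \eqref{D}, which also gives the first formula. The second one follows from $R'=-i[J,R]$ and cyclicity of the trace, which give $I_n=\Tr(i[J,P_{>n}]R)$. By Theorem \ref{szego},
\begin{equation}\label{landauer}
N(t):=\Tr\bigl(P_+R(t)\bigr)=\sum_ks_k(t)^2=It+o(t),\qquad I:=\frac1{2\pi}\int_\R T(E)\,dE.
\end{equation}
This determines the time average of the current through one bond. We need the currents through many bonds at a single time.

\begin{prop}\label{current}
If $t\to+\infty$, $L\to\infty$ and $L/t\to0$, then
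\begin{equation}\label{avg}
\frac1{2L}\sum_{n=-L}^{L-1}|I_n(t)-I|\to0.
\end{equation}
\end{prop}
\begin{proof}
Let $\epsilon_n$ be the sign of $I_n(t)-I$, and put
\[
\Phi=\frac1{2L}\sum_{n=-L}^{L-1}\epsilon_nP_{>n},\qquad\bar\epsilon=\frac1{2L}\sum_{n=-L}^{L-1}\epsilon_n.
\]
Then $\|\Phi\|\le1$ and $\|[J,\Phi]\|\le C/L$. The multiplication operator $\Phi-\bar\epsilon P_+$ is supported in $[-L,L]$ and has norm at most $2$. By \eqref{In}, the left-hand side of \eqref{avg} equals $\Tr(\Phi U(t)jU(t)^*)-\bar\epsilon I$.

Fix $u>0$, and put
\[
V_u=\frac1uP_\ac D(u)P_\ac,\qquad\delta_u=\Bigl\|\frac1uD(u)-V_u\Bigr\|_1.
\]
By Corollary \ref{acpart}, $\delta_u\to0$ as $u\to\infty$. For $0\le s\le u$, we have $\|U(s)^*\Phi U(s)-\Phi\|\le Cu/L$. Hence $j$ may be replaced by its time average $D(u)/u$, and
\begin{equation}\label{c1}
\bigl|\Tr(\Phi U(t)jU(t)^*)-\Tr(\Phi U(t)V_uU(t)^*)\bigr|\le\delta_u+Cu/L.
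\end{equation}
The operator $V_u$ is self-adjoint and trace class, and its range consists of absolutely continuous vectors. Apply Lemma \ref{escape} to its eigenvectors with non-zero eigenvalues. We find that $\Tr(P_+U(t)V_uU(t)^*)$ has a limit $y_u$ as $t\to+\infty$, and that
\begin{equation}\label{c2}
\Tr(\Phi U(t)V_uU(t)^*)=\bar\epsilon y_u+o(1).
\end{equation}

To identify $y_u$, note that $N(t+u)-N(t)=\Tr(P_+U(t)D(u)U(t)^*)$. Therefore
\[
\limsup_{t\to+\infty}\Bigl|\frac{N(t+u)-N(t)}u-y_u\Bigr|\le\delta_u.
\]
Averaging over $t=0,u,2u,\dots$ and using \eqref{landauer}, we get $|y_u-I|\le\delta_u$. By \eqref{c1} and \eqref{c2}, the upper limit of the left-hand side of \eqref{avg} is at most $2\delta_u$. Let $u\to\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
If $|\Sigma_2|=0$, then $\|B(t)\|_1=o(t)$ by Theorem \ref{szego}. Claim (1) follows from \eqref{twosided}.

Suppose that $|\Sigma_2|>0$, so that $I>0$. Since $\Gamma$ is real and $U^*P_-U=\overline R$, \eqref{twosided} gives
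\[
S_\eta(t)\ge\|Z\|_2^2=\tfrac12\|[U\Gamma U^*,P_-]\|_2^2=\tfrac12\|[\Gamma,R(t)]\|_2^2.
\]
For an XX chain, let $W=\{n\colon\eta_n\ne\eta_{n+1}\}$. For $n\in W$, the entries $(n,n+1)$ and $(n+1,n)$ of $[\Gamma,R]$ have modulus $|R_{n,n+1}|$. For an Ising chain, let $W$ be the set of odd integers. For $n\in W$, the entries $(n,n)$ and $(n+1,n+1)$ of $[\Gamma,R]$ have modulus $|\im R_{n,n+1}|$, for every $\eta$. In both cases, \eqref{In} yields
\begin{equation}\label{key}
S_\eta(t)\ge\frac1{4\|J\|^2}\sum_{n\in W}I_n(t)^2,
\end{equation}
and $W$ has lower density $d>0$.

There are $\eps>0$ and $t_0$ such that the average in \eqref{avg} is at most $dI/4$ for all $t\ge t_0$ and $L=\lfloor\eps t\rfloor$. Otherwise, this bound would fail for some $t_k\ge k^2$ and $L_k=\lfloor t_k/k\rfloor$, contradicting Proposition \ref{current}. For large $t$, the set $W_L=W\cap[-L,L)$ has at least $dL$ elements. Hence
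\[
\sum_{n\in W_L}I_n(t)\ge dLI-2L\cdot\frac{dI}4=\frac{dLI}2.
\]
By the Cauchy--Schwarz inequality, $\sum_{n\in W_L}I_n(t)^2\ge d^2I^2\lfloor\eps t\rfloor/8$. Together with \eqref{key}, this proves (2).\qed

\section{Exact rates for XX chains}
Claim (3) of Theorem \ref{rates} requires a bound that holds for all many-body states. For a unitary operator $V$ on $\ell^2(\Lambda_L)$, let $\widehat V$ be its second quantization, acting on the spins through the Jordan--Wigner transformation. Then $e^{-itH_L}=\widehat{U_L}$, where $U_L=\exp(-itJ|_{\Lambda_L})$. If $V$ commutes with $P_+$, then $\widehat V$ is a tensor product of unitary operators on the two halves of the chain, and does not change $S$.

By the cosine--sine decomposition, every $V$ can be written as
\begin{equation}\label{CS}
V=V_1O(\theta)V_2,
\end{equation}
where $V_1$ and $V_2$ are unitary and commute with $P_+$. The operator $O(\theta)$ rotates the plane spanned by $e_k^-=\delta_{1-k}$ and $e_k^+=\delta_k$ through an angle $\theta_k\in[0,\pi/2]$, for $k=1,\dots,L$. The numbers $\sin\theta_k$ are the singular values of $P_+VP_-$, in decreasing order. Put
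\[
g(s)=\min\Bigl\{2\log2,\ 2s\log2+(1+s)\,h\Bigl(\frac s{1+s}\Bigr)\Bigr\}.
\]
This function is continuous, and $g(s)\le C\sqrt s$.

\begin{lemma}\label{gate}
For every unit vector $\psi$, we have $|S(\widehat V\psi)-S(\psi)|\le\sum_kg(\sin\theta_k)$.
\end{lemma}
\begin{proof}
By \eqref{CS}, it suffices to consider one rotation through an angle $\theta$. After conjugation by a permutation that preserves both halves, it acts in the plane of $\delta_0$ and $\delta_1$. Then $\widehat V$ acts only on the spins $0$ and $1$, and its eigenvalues are $1$ and $e^{\pm i\theta}$. Hence $|\langle\psi,\widehat V\psi\rangle|\ge\cos\theta$, so the trace distance between the two states is at most $\sin\theta$.

The entropy of the spins $n\ge2$ does not change. Thus the change of $S$ equals the change of the conditional entropy of the spin $1$ given the spins $n\ge2$. This conditional entropy lies in $[-\log2,\log2]$. By the Alicki--Fannes--Winter inequality \cite[Lemma 2]{Win}, the conditional entropies of a qubit in two states at trace distance at most $s$ differ by at most $2s\log2+(1+s)h(s/(1+s))$.
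\end{proof}

\subsection*{Proof of Theorem \ref{rates}}
(1) Here $\Gamma=P_-$, so $\Gamma_+=BB^*$. Apply Theorem \ref{szego} with $F(s)=h(s^2)$.

(2) Let $\Theta=\diag((-1)^n)$, so that $\Gamma=(1+\Theta)/2$. Since $\Theta J\Theta=-J$, we have $\Gamma_+=(P_++Y)/2$, where $Y=P_+U(2t)P_+\Theta$ is self-adjoint. Hence
\[
\Gamma_+-\Gamma_+^2=\tfrac14(P_+-YY^*)=\tfrac14B(2t)B(2t)^*.
\]
Thus $z_k(t)=s_k(2t)/2$. Use \eqref{phi} and Theorem \ref{szego} with $F(s)=\varphi(s/2)$.

(3) Lemmas \ref{gate} and \ref{cone} give $\mathcal E(t)\le\sum_kg(s_k(t))$. The upper bound follows from Theorem \ref{szego}, since $g\le2\log2$.

Suppose that $J$ is reflectionless, so that $T=\one_{\Sigma_2}$ almost everywhere. Let $\ell$ be the number of $k$ with $s_k(t)^2>1/2$. Bounding the indicator of $\{s^2>1/2\}$ from both sides by continuous functions, we obtain $\ell/t\to|\Sigma_2|/2\pi$ from Theorem \ref{szego}.

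Take $L\ge2\ell$ and write $U_L$ in the form \eqref{CS}. Put $\theta_k'=\pi/2$ for $k\le\ell$ and $\theta_k'=0$ otherwise. Let $\psi$ be the Slater determinant of the $2\ell$ orbitals
\[
\frac{e_k^-+e_{k+\ell}^-}{\sqrt2},\qquad\frac{e_k^++e_{k+\ell}^+}{\sqrt2},\qquad1\le k\le\ell.
\]
Then $S(\psi)=0$. The operator $O(\theta')$ maps these to disjointly supported orbitals, each of which has half of its weight on either side. Hence $S(\widehat{O(\theta')}\psi)=2\ell\log2$. Use $\widehat{V_2}^{-1}\psi$ as the initial state, apply Lemma \ref{gate} to $O(\theta)O(\theta')^{-1}$, and let $L\to\infty$. This gives
\[
\mathcal E(t)\ge2\ell\log2-\sum_kF(s_k(t)),\qquad F(s)=g\bigl(\min(s,\sqrt{1-s^2})\bigr).
\]
Since $F(0)=F(1)=0$, the last sum is $o(t)$ by Theorem \ref{szego}.\qed

\section{Ergodic chains and the asymptotic velocity}
We return to $U(t)=e^{-itM}$ and put $P(t)=U(t)^*P_+U(t)$. By \eqref{At}, this projection should be close to $\one_{(0,\infty)}(X/t+Q)$, where the two summands almost commute. The following lemma makes this precise. Fix $m\ge1$ and write $w(p)=(p\Gamma(1-p)\Gamma p)^m$, so that $\Tr w(P(t))=\sum_kz_k(t)^{2m}$.

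\begin{lemma}\label{moments}
Almost surely, $t^{-1}\Tr w(P(t))\to\int_\R\tau(w(\Pi_\zeta))\,d\zeta$.
\end{lemma}
\begin{proof}
Let $v$ be the constant from Lemma \ref{cone}, and put $\kappa=v+1$. Let $e$ be a basis vector at a site $n$ with $|n|>\kappa t$. It is an eigenvector of both $\Gamma$ and $P_+$. By Lemma \ref{cone} with $k=|n|$,
\[
0\le\langle e,w(P(t))e\rangle\le\|(1-P(t))\Gamma P(t)e\|^2\le4\|(P(t)-P_+)e\|^2\le16\cdot4^{-|n|}.
\]
Thus it suffices to consider the trace over the sites $|n|\le\kappa t$.

For a uniformly bounded family $V=V_t$, define the seminorm
\[
\sn V_r=\limsup_{t\to+\infty}t^{-1/2}\|V_t\chi_{rt}\|_2.
\]
We use three of its properties.
\begin{enumerate}
\item[(a)] Let $V'$ and $V''$ be contractions, and let $V''$ have finite range independent of $t$. Then $\sn{V'VV''}_r\le\sn V_{r'}$ for $r'>r$.
\item[(b)] By Lemma \ref{cone}, $\|VU(s)\chi_{rt}\|_2\le\|V\chi_{(r+v)t}\|_2+o(1)\|V\|$, uniformly in $0\le s\le t$.
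\item[(c)] If $V$ is covariant, then $\sn V_r=\sqrt{2r}\,|V|_\tau$ almost surely, by Birkhoff's theorem.
\end{enumerate}

Let $Y=\max(-4\kappa,\min(X/t,4\kappa))$. The operator $i[M,Y]-A/t$ has norm $O(1/t)$ and, for large $t$, vanishes on the range of $\chi_{(3\kappa+v)t}$. Integrating its evolution over $[0,t]$ and using (b), we get $\sn{U^*YU-Y-A_t}_{3\kappa}=0$. For fixed $u$,
\[
A_t-Q=\frac1t\int_0^tU(s)^*(A_u-Q)U(s)\,ds+O(u/t)
\]
in norm. By (b) and (c), $\sn{A_t-Q}_{3\kappa}\le\sqrt{8\kappa}\,|A_u-Q|_\tau$. Letting $u\to\infty$ through the integers, we obtain
\begin{equation}\label{free}
\sn{U^*YU-Y-Q}_{3\kappa}=0.
\end{equation}

Fix $\delta,\delta'>0$. Choose a polynomial $F$ such that $0\le F\le1$ on $[-5\kappa,5\kappa]$ and
\[
\int_{-5\kappa}^{5\kappa}|F-\one_{(0,\infty)}|^2\,dx\le\delta^2.
\]
Choose a covariant self-adjoint operator $Q'$ of finite range with $\|Q'\|\le\kappa$ and $|Q-Q'|_\tau\le\delta'$. A Taylor approximation of $A_u$ with large $u$ has these properties. By (b),
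\[
\sn{P(t)-F(U^*YU)}_{2\kappa}\le\sn{P_+-F(Y)}_{3\kappa}\le2\delta.
\]
The difference $F(U^*YU)-F(Y+Q')$ is a linear combination of the operators
\[
(U^*YU)^k\,(U^*YU-Y-Q')\,(Y+Q')^l.
\]
Hence (a), (c) and \eqref{free} give $\sn{P(t)-F(Y+Q')}_{2\kappa}\le2\delta+C_F\delta'$. In $w(P(t))$, replace the factors $P(t)$ by the contraction $F(Y+Q')$ one at a time, from right to left. By (a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{e1}
\limsup_{t\to+\infty}\frac1t\Bigl|\Tr\chi_{\kappa t}\bigl(w(P(t))-w(F(Y+Q'))\bigr)\chi_{\kappa t}\Bigr|\le C\delta+C_F\delta',
\end{equation}
where $C$ does not depend on $F$.

Since $Q'$ has finite range, the diagonal block of $w(F(Y+Q'))$ at a site $|n|\le\kappa t$ differs by $O(1/t)$ from that of $w(F(n/t+Q'))$. The latter operator is a polynomial in $n/t$ with covariant coefficients. Birkhoff's theorem and summation by parts give
\begin{equation}\label{e2}
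\frac1t\Tr\chi_{\kappa t}w(F(Y+Q'))\chi_{\kappa t}\longrightarrow\int_{-\kappa}^\kappa\tau\bigl(w(F(x+Q'))\bigr)\,dx.
\end{equation}
Finally, $|F(x+Q')-F(x+Q)|_\tau\le C_F\delta'$, and the spectral theorem gives
\[
\int_{-\kappa}^\kappa|F(x+Q)-\Pi_{-x}|_\tau^2\,dx\le2\delta^2.
\]
Also, $w(\Pi_\zeta)=0$ for $|\zeta|>\|Q\|$, and $\|Q\|<\kappa$. Thus the limit in \eqref{e2} differs from $\int_\R\tau(w(\Pi_\zeta))\,d\zeta$ by at most $C\delta+C_F\delta'$. Combine this with \eqref{e1}, and let first $\delta'\to0$ and then $\delta\to0$ along sequences.
\end{proof}

\subsection*{Proof of Theorem \ref{erg}}
Approximate the function $\varphi$ from \eqref{phi} within $\delta$ by an even polynomial vanishing at zero. By Lemma \ref{cone}, this changes $\sum_k\varphi(z_k)$ by at most $C\delta t+O(1)$. It changes the integral in \eqref{slope} by at most $C\delta$, because $h(x)=\varphi(\sqrt{x-x^2})$. Hence \eqref{slope} follows from Lemma \ref{moments}.

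If $M$ has no absolutely continuous spectrum, then $\mathcal T(E+i0)=0$ almost everywhere. Lemma \ref{exhaust} with $K=\varnothing$ gives $\|B\|_2^2\le\|D\|_2^2=o(t)$. By Lemma \ref{cone}, $\|B\|_1\le C\sqrt t\,\|B\|_2+O(1)=o(t)$. By \eqref{twosided}, the limit \eqref{slope} is zero.

Conversely, suppose that \eqref{slope} is zero, and that the $\eta_n$ are as in the second part of the theorem. Since $h(x)\ge2x(1-x)$, we have $|(1-\Pi_\zeta)\Gamma\Pi_\zeta|_\tau=0$ for almost every $\zeta$. Hence $\Gamma$ almost surely commutes with $Q$. For distinct basis vectors $e$ and $e'$, this means that
\[
(\Gamma_{ee}-\Gamma_{e'e'})\,Q_{ee'}=0.
\]
The first factor is independent of $Q$ and is non-zero with positive probability. Therefore $Q$ is almost surely diagonal. Since $Q=Q^*=-\overline Q$, we conclude that $Q=0$.

By \eqref{At}, we then have $\mathbb E\|XU(t)e\|^2\le t^2|A_t|_\tau^2=o(t^2)$ for both basis vectors $e$ at the site $0$. The Guarneri--Combes--Last theorem \cite{Last} states that
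\[
\liminf_{t\to+\infty}\frac1{t^3}\int_0^t\|XU(s)e\|^2\,ds>0
\]
whenever $e$ has a non-zero absolutely continuous component. By Fatou's lemma, both vectors $e$ almost surely have singular spectral measures. By covariance, so do all basis vectors, and $M$ has no absolutely continuous spectrum.\qed

\section{Appendix}
We collect the consequences of the finite speed of propagation that were used above. Here $M$ is either the block operator from Section 2.1 or a Jacobi matrix. The superscript $L$ refers to its restriction to a finite chain.

\begin{lemma}\label{cone}
Let $v=1+2e\|M\|$. The following bounds hold on $\Z$ and in every finite volume.
\begin{enumerate}
\item For positive integers $k\ge v|t|$, there is an operator of range at most $k-1$ that differs from $U(t)$ by at most $2^{-k}$ in norm.
\item $s_k(t)\le2^{-k/2}$ for $k\ge2v|t|$.
\item $z_{2k-1}(t)\le2s_k(t)$ for all $k$.
\end{enumerate}
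Moreover, let $F$ be continuous with $|F(s)|\le C\sqrt s$. Then $s_k^L\to s_k$, $\sum_kF(s_k^L)\to\sum_kF(s_k)$ and $\sum_kF(z_k^L)\to\sum_kF(z_k)$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Let $U_k$ be the Taylor polynomial of $e^{-itM}$ of degree $k-1$. Then
\[
\|U(t)-U_k\|\le\frac{(|t|\,\|M\|)^k}{k!}\le\Bigl(\frac{e|t|\,\|M\|}k\Bigr)^k\le2^{-k},
\]
which proves (1). The rank of $P_+U_kP_-$ is at most $2(k-1)$. Hence $s_{2k-1}\le2^{-k}$ for $k\ge v|t|$, which implies (2). Since $\Gamma$ commutes with $P_\pm$,
\[
Z=P_+U\Gamma\,\overline B+B\,\Gamma U^*P_-.
\]
Claim (3) now follows from Weyl's inequality for singular values.

For fixed $k$ and large $L$, the operators $P_+U_kP_-$ and $P_+U_k\Gamma U_k^*P_-$ coincide with their finite-volume versions. By (1), $B^L\to B$ and $Z^L\to Z$ in norm, so each singular value converges. The sums converge by (2), (3) and dominated convergence.
\end{proof}

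\end{document}
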